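\documentclass[12pt]{amsart}

\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak G}
\newcommand{\CH}{\mathcal C^1_H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Whitney Theorem for Curves: a Short Proof]{A Short Proof of the Whitney Extension Theorem for Curves in Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juillet and Sigalotti proved that Whitney's $\mathcal C^1$ extension theorem holds for horizontal curves in a Carnot group exactly when the group is \emph{pliable}. This means that the final position and velocity of every horizontal segment can be moved freely by $\mathcal C^1$-small perturbations.

We give a short proof of this result, based only on the continuity of the endpoint map and on its behavior under dilations. Necessity follows by blowing up one extension at the limit point of a dyadic sequence. For sufficiency we interpolate between all pairs of points of the closed set, which gives the differentiability of the extension without estimates in coordinates.
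\end{abstract}

\maketitle

\section{Introduction}

Whitney's theorem \cite{W} says that values and derivatives prescribed on a closed subset of $\R^n$ come from a $\mathcal C^1$ function as soon as they are compatible with Taylor's formula. It remains true for real-valued functions on Carnot groups, by the work of Franchi, Serapioni and Serra Cassano \cite{FSS} and of Vodop'yanov and Pupyshev \cite{VP}.

For horizontal curves \emph{with values} in a Carnot group $\G$, the answer depends on $\G$. Zimmerman \cite{Z} proved the extension theorem in the Heisenberg groups. Juillet and Sigalotti \cite{JS} then introduced pliability and showed that it characterizes the groups in which the theorem holds. Sacchelli and Sigalotti \cite{SS} carried the sufficiency part over to sub-Riemannian manifolds, under a condition called strong pliability, which Jean, Sigalotti and Socionovo \cite{JSS} proved equivalent to pliability in Carnot groups. Speight and Zimmerman \cite{SZ} gave a detailed proof of sufficiency, along the lines of \cite{JS}, for data taking only pliable directions. For necessity we know of no earlier proof other than that of \cite{JS}.

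That proof has two stages. First, the final velocity is removed from the definition of pliability, by means of reflected curves, the inverse function theorem and a lemma on translated balls \cite[Lemma 3.6, Proposition 3.7]{JS}. Then non-extendable data are built as an infinite product of small errors, whose effects have to be summed. Both stages serve to place an obstruction in each gap of the closed set. \emph{We place the obstruction between the accumulation point and the other points instead.} Seen from the accumulation point, all the relevant curves have the same initial velocity, and their final positions and velocities can be prescribed by one explicit formula. Neither stage is then needed.

For sufficiency we keep two ideas of \cite{JS}: the initial velocity is changed by affine interpolation, and each gap is filled with a curve whose velocity oscillates almost as little as possible. In \cite[Proposition 4.3]{JS} and \cite[Section 3]{SZ} the interpolation takes a short time, which must be tuned, and a covering argument then makes pliability uniform. Here it takes half of the time, and a pointwise limit is enough. It also has to be checked that the glued curve is differentiable on the closed set. For this, \cite{SZ} compares the Carnot and Euclidean Whitney conditions in coordinates. \emph{We choose interpolating curves for all pairs of points, and not only for the gaps}, and differentiability follows from the continuity of the endpoint map.

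The result to be proved is \cite[Theorem 1.1]{JS}, with its original definitions and for arbitrary closed sets.

\begin{theo}[Juillet, Sigalotti]\label{t:main}
A Carnot group $\G$ is pliable if and only if $(\R,\G)$ has the $\CH$ extension property.
\end{theo}

Section~\ref{s:2} fixes the notation and writes the Whitney condition in terms of difference quotients. Section~\ref{s:3} defines pliability and proves that it is necessary (Theorem~\ref{t:nec}). Section~\ref{s:4} proves that it is sufficient (Theorem~\ref{t:suf}), which completes the proof. No result of the papers quoted above is used in these sections. Section~\ref{s:5} is an independent complement, showing that the theorem also holds with the position-only definition of pliability adopted in \cite{SZ2}.

\section{Difference quotients in Carnot groups}\label{s:2}

Throughout, $\G$ is a Carnot group with identity $0_\G$, stratified Lie algebra $\g=\g_1\oplus\cdots\oplus\g_s$, and horizontal layer $\g_H=\g_1$, on which a Euclidean norm $\|\cdot\|$ is fixed. We use the following standard facts (see \cite{BLU}). The map $\exp:\g\to\G$ is a diffeomorphism. For $\lambda\in\R$, let $\Delta_\lambda$ be the linear map that multiplies $\g_j$ by $\lambda^j$. The dilation $\delta_\lambda=\exp\circ\Delta_\lambda\circ\exp^{-1}$ is a group homomorphism, $\delta_\lambda\delta_\mu=\delta_{\lambda\mu}$, and $\delta_\lambda(x)$ is continuous in $(\lambda,x)$. The Carnot--Carath\'eodory distance $d$ is left-invariant, induces the topology of $\G$, and satisfies $d(\delta_\lambda x,\delta_\lambda y)=|\lambda|\,d(x,y)$.

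The velocity $\dot\gamma(t)$ of a curve is regarded as an element of $\g$, by left translation. For an interval $I$, the set $\CH(I,\G)$ consists of the $\mathcal C^1$ curves $I\to\G$ with velocity in $\g_H$.

A \emph{control} is a continuous map $u:[0,1]\to\g_H$. Controls carry the uniform norm $\|\cdot\|_\infty$, and vectors of $\g_H$ are identified with constant controls. Let $\gamma_u$ be the curve with $\gamma_u(0)=0_\G$ and $\dot\gamma_u=u$, and let $E(u)=\gamma_u(1)$ be its endpoint. By continuous dependence for ordinary differential equations, $\gamma_u$ depends continuously on $u$ for uniform convergence. In particular \emph{$E$ is continuous}. Note that $E(V)=\exp(V)$ for $V\in\g_H$.

Following Pansu \cite{P}, we define the \emph{difference quotient} of a $\G$-valued map $f$ at two real numbers $a\neq b$ by
$$Qf(a,b)=\delta_{1/(b-a)}\big(f(a)^{-1}\cdot f(b)\big).$$
Left translations preserve velocities, and $\delta_\lambda$ multiplies horizontal velocities by $\lambda$. This gives three rules.
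\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $\gamma\in\CH(I,\G)$ and $a\ne b$ are in $I$, in either order, then $Q\gamma(a,b)=E(u)$, where $u(\theta)=\dot\gamma(a+\theta(b-a))$.
\item\label{R2} $E(\lambda u)=\delta_\lambda(E(u))$.
\item\label{R3} If a control $u$ runs through the controls $u_1,\dots,u_k$, affinely reparametrized on consecutive intervals of lengths $\ell_1,\dots,\ell_k$, then $E(u)=\delta_{\ell_1}(E(u_1))\cdots\delta_{\ell_k}(E(u_k))$.
\end{enumerate}

A map $F:\R\to\G$ belongs to $\CH(\R,\G)$ and has velocity $v:\R\to\g_H$ if and only if
\begin{equation}\label{e:C1}
v(\tau)\to v(t)\quad\text{and}\quad QF(t,\tau)\to\exp(v(t))\quad\text{as }\tau\to t,
\end{equation}
for every $t\in\R$. Indeed, \eqref{e:C1} is necessary by \ref{R1} and the continuity of $E$. Conversely, it gives
$$\exp^{-1}\big(F(t)^{-1}\cdot F(t+h)\big)=\Delta_h\big(v(t)+o(1)\big)=h\,v(t)+o(h),$$
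so that $F$ is differentiable with continuous velocity $v$. Thus $\CH(\R,\G)$ is also the class of curves with a continuous Pansu derivative.

\subsection{Whitney condition}

\begin{defi}
Let $K\subset\R$ be closed, $f:K\to\G$ and $X:K\to\g_H$. The \emph{$\CH$-Whitney condition} holds for $(f,X)$ if $X$ is continuous and
\begin{equation}\label{e:ratio}
\frac{d\big(f(b),\,f(a)\cdot\exp((b-a)X(a))\big)}{|b-a|}\longrightarrow0\quad\text{as }|b-a|\to0,
\end{equation}
uniformly for $a\neq b$ in any compact subset of $K$.

The pair $(\R,\G)$ has the \emph{$\CH$ extension property} if, for all such $K$, $f$ and $X$, some $F\in\CH(\R,\G)$ satisfies $F=f$ and $\dot F=X$ on $K$.
\end{defi}

By left invariance and homogeneity, the ratio in \eqref{e:ratio} is equal to $d(Qf(a,b),\exp(X(a)))$. Hence, for continuous $X$, the Whitney condition is equivalent to the requirement that, for every $t\in K$,
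\begin{equation}\label{e:W}
Qf(a,b)\to\exp(X(t))\quad\text{as }a,b\to t,\quad a,b\in K,\ a\neq b.
\tag{W}
\end{equation}
(If uniformity fails on a compact set, a convergent subsequence of offending pairs contradicts \eqref{e:W}.)

\section{Pliability, necessary condition for extension}\label{s:3}

We recall \cite[Definition 3.4]{JS}. The space $\CH([0,1],\G)$ is given the topology of uniform convergence of curves and of their velocities.

\begin{defi}\label{d:pliable}
A vector $V\in\g_H$ is \emph{pliable} if, for every neighborhood $\mathcal V$ of $t\mapsto\exp(tV)$ in $\CH([0,1],\G)$, the pairs $(\beta(1),\dot\beta(1))$ with $\beta\in\mathcal V$, $\beta(0)=0_\G$ and $\dot\beta(0)=V$ form a neighborhood of $(\exp(V),V)$ in $\G\times\g_H$. The group $\G$ is \emph{pliable} if all vectors of $\g_H$ are.
\end{defi}

We record the boundary data of a control as
$$J(u)=\big(u(0),E(u),u(1)\big)\in\g_H\times\G\times\g_H.$$
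Since $\gamma_u$ depends continuously on $u$, the vector $V$ is pliable if and only if, for every $\eps>0$ and all $(y,B)$ close enough to $(\exp(V),V)$, there is a control $u$ with
$$J(u)=(V,y,B)\qquad\text{and}\qquad\|u-V\|_\infty<\eps.$$

\begin{theo}\label{t:nec}
The $\CH$ extension property for $(\R,\G)$ implies that $\G$ is pliable.
\end{theo}

\begin{proof}
Suppose that $V$ is not pliable. There are then $\eps>0$ and a sequence $(y_n,V_n)\to(\exp(V),V)$ such that no control $u$ with $\|u-V\|_\infty<\eps$ satisfies $J(u)=(V,y_n,V_n)$, for any $n$. On the compact set $K=\{0\}\cup\{2^{-n}\mid n\geq1\}$, define a continuous map $(g,X)$ by
$$(g,X)(2^{-n})=(y_n,V_n),\qquad(g,X)(0)=(\exp(V),V),$$
and put
$$f(t)=\delta_t(g(t)).$$

We check \eqref{e:W} at $0$, the only non-isolated point of $K$. For $a\neq b$ in $K$,
$$Qf(a,b)=\delta_\lambda(g(a))^{-1}\cdot\delta_{\lambda+1}(g(b)),\qquad\lambda=\frac a{b-a},$$
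and $|\lambda|\le2$ because $|b-a|\geq a/2$. The continuous map $(\lambda,x,x')\mapsto\delta_\lambda(x)^{-1}\cdot\delta_{\lambda+1}(x')$ is equal to $\exp(V)$ whenever $x=x'=\exp(V)$. As $\lambda$ stays in a compact set, $Qf(a,b)\to\exp(V)$ when $a,b\to0$.

Let $F\in\CH(\R,\G)$ extend $(f,X)$, and set $u_n(\theta)=\dot F(2^{-n}\theta)$. By \ref{R1},
$$J(u_n)=\big(X(0),Qf(0,2^{-n}),X(2^{-n})\big)=(V,y_n,V_n).$$
But $\|u_n-V\|_\infty\to0$, since $\dot F$ is continuous at $0$. This contradicts the choice of $(y_n,V_n)$.
\end{proof}

\section{Sufficient condition for extension}\label{s:4}

We measure the cost of boundary data $(A,y,B)\in\g_H\times\G\times\g_H$ by
$$c(A,y,B)=\inf\big\{\|u-A\|_\infty\mid J(u)=(A,y,B)\big\}\in[0,+\infty].$$

\begin{lem}\label{l:cost}
If $V$ is pliable, then $c(A,y,B)\to0$ as $(A,y,B)$ tends to $(V,\exp(V),V)$. If $0$ is pliable, then $c$ is finite everywhere.
\end{lem}

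\begin{proof}
Fix $\eps>0$ and let $r_A(\theta)=(1-\theta)A+\theta V$. As $(A,y,B)$ tends to $(V,\exp(V),V)$, the point
$$y'=E(r_A)^{-1}\cdot\delta_2(y)$$
tends to $\exp(-V)\cdot\exp(2V)=\exp(V)$. So, for $(A,y,B)$ close enough to its limit, $\|A-V\|<\eps$ and pliability provides a control $w$ with $J(w)=(V,y',B)$ and $\|w-V\|_\infty<\eps$. Let $u$ run through $r_A$ on $[0,\frac12]$ and through $w$ on $[\frac12,1]$. By \ref{R3}, $J(u)=(A,y,B)$. Moreover $\|u-V\|_\infty<\eps$, whence $c(A,y,B)<2\eps$.

Now let $0$ be pliable and $(A,y,B)$ be arbitrary. As $\lambda\to0$, the triple $(\lambda A,\delta_\lambda(y),\lambda B)$ tends to $(0,0_\G,0)$. By the first part, it is equal to $J(u)$ for some $\lambda>0$ and some control $u$. By \ref{R2}, $J(u/\lambda)=(A,y,B)$.
\end{proof}

\begin{theo}\label{t:suf}
The pliability of $\G$ implies the $\CH$ extension property for $(\R,\G)$.
\end{theo}

\begin{proof}
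Let $(f,X)$ satisfy the Whitney condition on a closed set $K$, which we may assume nonempty.

\emph{Step 1: interpolation.} For \emph{every} pair $a<b$ in $K$, put $z_{ab}=(X(a),Qf(a,b),X(b))$. Since $c$ is finite, we can choose a control $u$ with $J(u)=z_{ab}$ and $\|u-X(a)\|_\infty\le c(z_{ab})+(b-a)$. The curve
$$\gamma_{ab}(\tau)=f(a)\cdot\delta_{b-a}\Big(\gamma_u\Big(\frac{\tau-a}{b-a}\Big)\Big),\qquad\tau\in[a,b],$$
has velocity $u(\frac{\tau-a}{b-a})$, and $(\gamma_{ab},\dot\gamma_{ab})$ agrees with $(f,X)$ at $a$ and $b$. If $a,b\to t\in K$, then $z_{ab}\to(X(t),\exp(X(t)),X(t))$ by \eqref{e:W}, and Lemma~\ref{l:cost} gives
\begin{equation}\label{e:key}
\sup_{[a,b]}\|\dot\gamma_{ab}-X(t)\|\to0\quad\text{as }a,b\to t.
\end{equation}

Define $F=f$ on $K$ and $F=\gamma_{ab}$ on each bounded component $(a,b)$ of $\R\setminus K$. On an unbounded component with endpoint $a$, put $F(\tau)=f(a)\cdot\exp((\tau-a)X(a))$. Let $v=X$ on $K$ and $v=\dot F$ outside $K$. On the closure of each component, $F$ is a $\CH$ curve with velocity $v$.

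\emph{Step 2: regularity.} It remains to prove \eqref{e:C1}. Fix $t\in\R$ and let $\tau$ decrease to $t$. If some interval $(t,t+\eta)$ misses $K$, then \eqref{e:C1} follows from the last sentence of Step~1. Otherwise $t$ belongs to $K$ and is a limit of points of $K$ on its right. For $\tau\in K$, \eqref{e:C1} is given by \eqref{e:W} and the continuity of $X$.

If $\tau\notin K$ is close to $t$, it lies in a component $(a,b)$ of $\R\setminus K$ with $t<a$, and $a,b\to t$ as $\tau\to t$. Let $\beta$ be equal to $\gamma_{ta}$ on $[t,a]$ and to $\gamma_{ab}$ on $[a,\tau]$. The positions and velocities match at $a$, so $\beta$ is a $\CH$ curve from $F(t)$ to $F(\tau)$. By \eqref{e:key}, $\sup_{[t,\tau]}\|\dot\beta-X(t)\|\to0$. Therefore $v(\tau)=\dot\beta(\tau)\to X(t)$ and, by \ref{R1} and the continuity of $E$,
$$QF(t,\tau)=Q\beta(t,\tau)\to\exp(X(t)).$$

When $\tau$ increases to $t$ the argument is the same, with $\beta$ equal to $\gamma_{ab}$ on $[\tau,b]$ and to $\gamma_{bt}$ on $[b,t]$.
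\end{proof}

Theorems~\ref{t:nec} and~\ref{t:suf} together prove Theorem~\ref{t:main}.

\section{A condition ensuring pliability}\label{s:5}

A by-product of the original proof is that pliability can be tested on final positions alone \cite[Proposition 3.7]{JS}; see \cite{JSS} for related equivalences. We have not needed this fact, but it can be recovered with the same tools. The iteration below is borrowed from the usual proof of Banach's open mapping theorem.

\begin{prop}\label{p:weak}
Let $V\in\g_H$. Suppose that, for every $\eps>0$, the closure of $\{E(u)\mid\|u-V\|_\infty<\eps\}$ is a neighborhood of $\exp(V)$. Then $V$ is pliable.
\end{prop}

\begin{proof}
Call a control $w$ \emph{$\eps$-admissible} if $w(0)=w(1)=V$ and $\|w-V\|_\infty<\eps$, and let $S_\eps$ be the set of endpoints of such controls. A control $u$ with $\|u-V\|_\infty<\eps$ becomes $\eps$-admissible if we compress it to $[\rho,1-\rho]$ and add an affine piece at each end. By \ref{R3}, the new endpoint tends to $E(u)$ as $\rho\to0$. Thus $\overline{S_\eps}$ is a neighborhood of $\exp(V)$ for every $\eps>0$.

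Fix $\eps>0$. Each of the sets
$$U_n=\big\{y\mid d(y,\exp(V))<1,\ \delta_2(y)\cdot\exp(-V)\in\overline{S_{\eps/n}}\big\},\qquad n\geq1,$$
is a neighborhood of $\exp(V)$. Let $y_1\in U_1$. Given $y_n\in U_n$, choose an $(\eps/n)$-admissible $w_n$ with $E(w_n)$ so close to $\delta_2(y_n)\cdot\exp(-V)$ that $y_{n+1}=E(w_n)^{-1}\cdot\delta_2(y_n)$ lies in $U_{n+1}$. Let $w$ run through $w_n$ on $[1-2^{1-n},1-2^{-n}]$ for each $n$, with $w(1)=V$. Then $w$ is continuous and $\eps$-admissible. By \ref{R1} and induction,
$$y_1=\gamma_w(1-2^{-n})\cdot\delta_{2^{-n}}(y_{n+1}).$$
Letting $n\to\infty$ gives $y_1=E(w)$. Hence $S_\eps\supset U_1$.

Finally, let $r$ be the affine control from $V$ to $B$. For $(y,B)$ close to $(\exp(V),V)$, we have $\|B-V\|<\eps$ and $\delta_2(y)\cdot E(r)^{-1}=E(w)$ for some $\eps$-admissible $w$. The control $u$ that runs through $w$ on $[0,\frac12]$ and through $r$ on $[\frac12,1]$ satisfies $J(u)=(V,y,B)$ and $\|u-V\|_\infty<\eps$.
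\end{proof}

\begin{remark}
By Proposition~\ref{p:weak}, one may take $V_n=V$ in the proof of Theorem~\ref{t:nec}. So if all Whitney data with $X$ valued in a set $\mathfrak O\subset\g_H$ can be extended, then every vector of $\mathfrak O$ is pliable. This is the converse of \cite[Theorem 1.1]{SZ}, which is predicted there, without proof, on the basis of the argument of \cite{JS}.
\end{remark}

\end{document}
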